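\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\KGl}{\mathrm{KGl}}
\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
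\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Normal embeddings of a reductive group]
{A Modular Description of All Normal Embeddings of a Reductive Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we describe every normal equivariant embedding of a reductive group as a fine moduli space. Let $G$ be a split reductive group over $\Z$ with Weyl group $W$. An \emph{embedding} of $G$ over an algebraically closed field is a separated $G\times G$-variety which contains $G$ as a dense open orbit. The normal embeddings correspond to the $W$-stable fans $\Sigma$ in the space of cocharacters of a maximal torus, and the embedding with fan $\Sigma$ is a geometric fibre of a flat $\Z$-scheme $X_\Sigma$. We determine the points of $X_\Sigma$ with values in an arbitrary scheme.

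Our starting point is the theorem of Kausz \cite[Theorem 5.5]{Kausz}, which does this for one compactification $\KGl_n$ of $\Gl_n$. Its points are chains of $2n$ ``back and forth'' morphisms between vector bundles. The question arose from the degeneration of moduli of bundles on curves. A bundle on a nodal curve is a bundle on the normalization together with an isomorphism between two fibres, and one has to know what such an isomorphism can degenerate to in a family.

Abe \cite{Abe} found a symplectic analogue of Kausz's theorem. The most general results known to us are those of Martens and Thaddeus \cite{MT}. For a split group over a field, and a simplicial fan in a Weyl chamber with ordered rays, they construct a smooth stack of framed bundles on chains of projective lines. Its coarse moduli space is the toroidal embedding given by the fan. In characteristic zero Martens \cite{Martens} extends this to non-simplicial fans, where the embedding is a good moduli space of the stack. These results do not give the functor of points of a singular embedding, and they do not apply to non-toroidal embeddings. Over $\Z$ and more general bases, embeddings have been constructed by Bao and Song \cite{BS}, Li \cite{Li} and Nath \cite{Nath}, but without a modular interpretation.

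Our main theorem \ref{main} says that $X_\Sigma$ parametrizes \emph{generalized isomorphisms of type $\Sigma$}. A generalized isomorphism between two $G$-torsors $E$ and $F$ on a scheme $S$ assigns to each representation $V$ a line subbundle
$$
\Ll_V\subset\Hom(E_V,F_V),
$$
defined over an open subset of $S$. These lines commute with the $G$-en\-do\-morphisms of $V$ and are compatible with tensor products. The fan enters only through a numerical condition at the points of $S$, which prescribes where $\Ll_V$ is defined and what the rank of a generator is (cf.\ \ref{def gi}). The embedding may be singular, non-toroidal, non-projective or incomplete. We also prove the following.
\begin{enumerate}
\item
The theorem holds for every reductive group scheme over every base scheme (cf.\ \ref{nonsplit}).
\item
If $X_\Sigma$ is projective, then one representation and equations of degree at most two suffice (cf.\ \ref{finite}).
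\item
If $X_\Sigma$ is toroidal, smooth or not, then a generalized isomorphism is the same as a single $G$-torsor on a certain stack over $S$, which we call an \emph{interval}, with restrictions $E$ and $F$ to its two ends (cf.\ \ref{bridge theorem}). These objects have no automorphisms, and no ordering of the rays is needed. A description by torsors on intervals exists only in the toroidal case (cf.\ \ref{sharp}).
\item
For $\KGl_n$ the interval is a cube, and Kausz's chain is the restriction of our torsor to a path along its edges (cf.\ \ref{kausz}).
\item
Maps from intervals give a modular compactification of the isomorphisms between objects of any stack of geometric invariant theory, for instance between semistable sheaves (cf.\ \ref{diagonal}).
\end{enumerate}
We do not treat non-normal embeddings, nor spherical varieties other than group embeddings. If $X_\Sigma$ is neither projective nor toroidal, our description involves infinitely many representations.

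Several of the ideas have earlier sources. The definition of a generalized isomorphism combines the Tannakian description of a reductive monoid (cf.\ \cite{FKM} for the Vinberg monoid) with the description of a toric variety by partially defined characters in \cite[Ch.~I]{AMRT}. It can also be seen as an explicit form of the complete bilinear forms of Thorup and Kleiman \cite{TK}. The classification of embeddings over a field is known (cf.\ \cite{Timashev}, \cite{AB}), and the filtration of $\Z[G]$ that we use appears in \cite{Donkin} and \cite{Zhu}. We include the proofs because we need a particular form of these results. The interval attached to one line bundle with a section underlies Drinfeld's interpolation \cite{Drinfeld}. Over a discrete valuation ring it is the test stack for S-completeness of \cite{Heinloth} and \cite{AHH1}. The automorphism groups computed in section \ref{intervals} are closely related to the stabilizers in the Vinberg monoid studied in \cite{DG}. For the stack of $G$-bundles on a curve, a compactification of the diagonal is due to Drinfeld (cf.\ \cite{Schieder}).

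In section \ref{construction} we construct $X_\Sigma$. In section \ref{gi} we define generalized isomorphisms and state the main theorem, which is proved in section \ref{proof}. Section \ref{variants} treats non-split groups and projective embeddings. Section \ref{intervals} is devoted to intervals, section \ref{gln} to the comparison with $\KGl_n$, and section \ref{stacks} to quotient stacks.

\section{An elementary example}

We first look at two small cases, which show where our definitions come from.

Let $k$ be a field, $G=\Gl_2$ and $V$ the standard representation. In any representation, $g=\diag(t^{m_1},t^{m_2})$ acts on the weight space of $\mu$ by $t^{\langle\mu,m\rangle}$. As $t\to0$, the line spanned by this operator tends to the line spanned by the projector onto the weight spaces with smallest $\langle\mu,m\rangle$.

Let $X$ be the space of all $2\times2$ matrices. Then $g$ tends to the zero matrix exactly when $m$ lies in the interior of the quadrant $\sigma=\{m_1,m_2\geq0\}$. Neither of the weights $m_1,m_2$ of $V$ is the smaller one on all of $\sigma$. Accordingly the line $kA\subset\End V$, which is defined for $A\neq0$, does not extend to $A=0$. The representation $k\oplus V$ has weights $0,m_1,m_2$, and $0$ is the smallest one on all of $\sigma$. The line spanned by $1\oplus A$ is defined on the whole of $X$, and the rank of $1\oplus A$ records the orbit of $A$. Blowing up the origin cuts $\sigma$ along $m_1=m_2$. Then $V$ has a smallest weight on each half, and the line $kA$ extends. So the embedding is reflected in the domains of definition of the lines.

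Now let $G=\Gm$, let $X$ be the affine line and $c\in X(k)$. Consider the stack
$$
I_c=[\{(y_1,y_0)\mid y_1y_0=c\}/\Gm],\qquad t(y_1,y_0)=(t^{-1}y_1,ty_0),
$$
of factorizations of $c$. It has two ends, $(c,1)$ and $(1,c)$, and its tautological line bundle is trivialized at both. If $c\neq0$, then $I_c$ is a point and the two trivializations differ by $c$. If $c=0$, then the ends are distinct, and both specialize to a midpoint with stabilizer $\Gm$. Thus a degenerate isomorphism appears as an honest bundle on a degenerate base.

\section{Notations}

The following notations are used throughout.
\begin{itemize}
\item
$G$ is a split connected reductive group scheme over $\Z$, with maximal torus $T$, opposite Borel subgroups $B^\pm=TU^\pm$, root subgroups $u_\alpha$ and Weyl group $W$. The character and cocharacter lattices of $T$ are $\Lambda$ and $N$.
\item
A \emph{representation} is a $G$-module which is free of finite rank over $\Z$. We write $p_\mu$ for the projector onto the weight space of $\mu$, and $E_V$ for the vector bundle associated with a $G$-torsor $E$. For $\mu\in\Lambda$, the Weyl module with extreme weights $W\mu$ is $V(\mu)$, and its rank is $d(\mu)$. Its weights lie in the convex hull of $W\mu$.
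\item
A subbundle is locally a direct summand, $\PP(V)$ is the scheme of lines in $V$, and $[s]$ denotes the fibre at a point $s$.
\item
Cones in $N_\R$ are rational, polyhedral and strictly convex, and $\sigma^\circ$ is the relative interior of $\sigma$. A \emph{$W$-fan} is a finite nonempty fan which is stable under $W$. We put $\Lambda_\sigma=\Lambda\cap\sigma^\vee$ and $Y_\sigma=\Spec\Z[\Lambda_\sigma]$. For $\lambda\in N\cap\sigma^\circ$, the limit of $\lambda(t)$ at $t=0$ is an idempotent $x_\sigma$ of the monoid $Y_\sigma$. Its stabilizer in $T$ is a subtorus $T_\sigma$.
\item
A \emph{polytope} is a $W$-stable lattice polytope $Q\subset\Lambda_\R$ of full dimension. Its normal fan is $\Sigma_Q$. For $\sigma\in\Sigma_Q$, the face of $Q$ on which the elements of $\sigma^\circ$ are minimal is $Q^\sigma$. The tangent cone of $Q$ at a relative interior point of $Q^\sigma$ is $\sigma^\vee$.
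\item
A weight $\chi$ of $V$ is \emph{$\sigma$-least} if $\mu-\chi\in\sigma^\vee$ for all weights $\mu$ of $V$. If there is such a weight, we say that $V$ is \emph{$\sigma$-adapted}. In that case the $\sigma$-least weights are the weights which minimize any given $\lambda\in\sigma^\circ$, and $e_\sigma(V)$ denotes the sum of the corresponding $p_\mu$. A $\sigma$-adapted representation is adapted to all faces and all $W$-conjugates of $\sigma$.
\end{itemize}
We use the following known results.
\begin{itemize}
\item[(R1)]
Let $k$ be a field and $Q\subset\Lambda_\R$ bounded, convex and $W$-stable. The largest submodule of $k[G]$ with weights in $Q$ has dimension $\sum d(\nu)^2$, summed over the dominant weights $\nu\in Q$ (\cite{Donkin}, \cite[II.4.20, II.A]{Jantzen}).
\item[(R2)]
The sections of the line bundle on the flag scheme attached to a dominant weight $\nu$ form a free $\Z$-module of rank $d(\nu)$, compatibly with base change. The multiplication maps between these modules are surjective (\cite[II.8, II.14.20]{Jantzen}).
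\item[(R3)]
If $\Oo$ is a complete discrete valuation ring with uniformizer $\pi$ and fraction field $K$, then $G(K)=\bigcup_{\lambda\in N}G(\Oo)\lambda(\pi)G(\Oo)$ (cf.\ \cite{AHH2}).
\item[(R4)]
A normal variety with an action of a connected linear algebraic group is covered by stable open sets which embed equivariantly into projective spaces of linear representations (\cite{Sumihiro}).
\end{itemize}

\section{Construction of the embeddings}
\label{construction}

\begin{lemma}
\label{polytope}
Every cone $\sigma$ of a $W$-fan belongs to the normal fan of a polytope.
\end{lemma}
\begin{proof}
Fix a rational $W$-invariant scalar product on $N_\R$. Let $b\in\sigma^\circ$ be the sum of the primitive generators of the rays of $\sigma$. An element of $W$ which fixes a point of $\sigma^\circ$ preserves $\sigma$, and hence fixes $b$. In particular the stabilizer $W_b$ preserves $\sigma$. Moreover no root hyperplane strictly separates $b$ from a point $x\in\sigma$, since it would meet $\sigma^\circ$ and so contain $b$. Thus $x$ and $b$ lie in a common closed Weyl chamber. It follows that the function $(b,\cdot)$ attains its maximum on $Wx$ exactly at the points of $W_bx\subset\sigma$.

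Let $\theta\in\Lambda$ be a positive multiple of $-(b,\cdot)$, and let $P$ be a finite set of generators of $\Lambda_\sigma$ containing $0$. For $p\in P$, $w\in W$ and a ray generator $x$ we have
$$
\langle w(n\theta+p)-n\theta,x\rangle=n\langle\theta,w^{-1}x-x\rangle+\langle p,w^{-1}x\rangle .
$$
Either the first term is positive, or it is zero and $w^{-1}x\in\sigma$. So the sum is nonnegative for large $n$. The convex hull of $W(n\theta+P)$ therefore has tangent cone $\sigma^\vee$ at $n\theta$.
\end{proof}

For a ring $R$ and $f\in R[G]$ write
$$
f(gtg')=\sum_{\mu\in\Lambda}f_\mu(g,g')\,t^\mu\qquad(g,g'\in G,\ t\in T).
$$
For $Q\subset\Lambda_\R$ let $C_Q(R)$ be the set of $f$ with $f_\mu=0$ for all $\mu\notin Q$, and put $C_Q=C_Q(\Z)$. This set is stable under left and right translations. We regard it as a $G$-module by right translation, and as such it is the largest submodule of $R[G]$ with weights in $Q$. It contains the matrix coefficients $c_{\xi,v}(g)=\xi(gv)$ of every representation with weights in $Q$. For a polytope $Q$ we define the graded ring
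$$
\Gamma_Q=\bigoplus_{n\geq0}C_{nQ}\,z^n\subset\Z[G][z].
$$

\begin{proposition}
\label{ring}
Let $Q$ be a polytope.
\begin{enumerate}
\item
$C_Q$ is a representation whose weights are the lattice points of $Q$, and $C_Q\otimes R=C_Q(R)$ for every ring $R$.
\item
$\Gamma_Q$ is a finitely generated $\Z$-algebra.
\item
$\Gamma_Q\otimes k$ is a normal domain for every field $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. $C_Q$ is the kernel of the map $\delta:f\mapsto(f_\mu)_{\mu\notin Q}$ between free abelian groups. Hence $C_Q\otimes\Q=C_Q(\Q)$ and $C_Q\otimes\Fp\subset C_Q(\Fp)$. By (R1) the rank is finite and the inclusion is an equality. So the cokernel of $\delta$ is torsion free, and the kernel commutes with base change. Each $\mu\in Q\cap\Lambda$ is a weight, because $C_Q$ contains the coefficients of $V(\mu)$.

2. Choose a total order on the group $\Lambda$ for which the positive roots are positive. Let $C^{\leq\nu}\subset C_{nQ}$ consist of the $f$ with $f_\mu=0$ for $\mu>\nu$. This is a representation with weights $\leq\nu$, so that $U^+$ fixes the image of $p_\nu$ and $p_\nu u=p_\nu$ for $u\in U^-$. For $f\in C^{\leq\nu}$ we have $f_\nu(g,g')=(g\,p_\nu\,g'f)(1)$. Hence $f_\nu$ lies in the module $H_\nu$ of functions $\varphi$ on $G\times G$ with
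$$
\varphi(gb,b'g')=\nu(b)\nu(b')\varphi(g,g')\qquad(b\in B^+,\ b'\in B^-).
$$
This module vanishes unless $\nu$ is dominant, and then it has rank $d(\nu)^2$ by (R2). The same holds over any field. There the injections $C^{\leq\nu}/C^{<\nu}\to H_\nu$, for $\nu\in nQ$, are bijective by (R1). As in 1 it follows that $C^{\leq\nu}$ commutes with reduction modulo every prime. So $C^{\leq\nu}\to H_\nu$ is surjective over $\Z$.

The ring of leading terms of $\Gamma_Q$ is therefore $\bigoplus H_\nu z^n$, summed over the pairs $(\nu,n)$ with $\nu\in nQ$ dominant. It is finitely generated by Gordan's lemma and (R2). Lifts of its generators generate $\Gamma_Q$.

3. Let $\Theta$ be the saturated monoid of the pairs $(\mu,n)$ with $\mu\in nQ\cap\Lambda$. Pull back along $(g,t,g')\mapsto gtg'$. By 1, this identifies $\Gamma_Q\otimes k$ with the intersection of the two normal domains $k[G][z]$ and $k[G\times G][\Theta]$.
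\end{proof}

Put $X_Q=\Proj\Gamma_Q$. This is a flat projective $\Z$-scheme with an action of $G\times G$, written $x\mapsto gxg'$. The barycentre of $Q$ is a $W$-fixed rational interior point, so a suitable multiple of it is a character $\chi\in C_{nQ}$ of $G$. Since $\bigcup_m\chi^{-m}C_{mnQ}=\Z[G]$, the locus where $\chi z^n\neq0$ is $G$. By \ref{ring}.1, $G$ is schematically dense in $X_Q$, and remains so after any base change.

If the weights of a representation $V$ lie in $nQ$, then its matrix coefficients define an element
$$
\rho_V\in\End V\otimes C_{nQ}z^n ,
$$
which we regard as a section of $\End V\otimes\Oo(n)$ on $X_Q$. For $V=C_{nQ}$ the entries of $\rho_V$ span $C_{nQ}z^n$. So for sufficiently divisible $n$ they embed $X_Q$ into $\PP(\End C_{nQ})$.

For $\sigma\in\Sigma_Q$ and a vertex $\chi$ of $Q^\sigma$, the ring homomorphism $fz^n\mapsto\sum f_\mu(1,1)y^{\mu-n\chi}$ defines a morphism $Y_\sigma\to X_Q$ which extends $T\subset G$. We use the same letter for a point of $Y_\sigma$ and for its image. Then
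\begin{equation}
\label{rho}
\rho_V(y)=\sum_\mu y^{\mu-n\chi}p_\mu,\qquad
\rho_V(x_\sigma)=\sum_{\mu\in nQ^\sigma}p_\mu .
\end{equation}
In particular distinct cones give distinct points $x_\sigma$.

\begin{lemma}
\label{types}
Every geometric point $x$ of $X_Q$ has the form $gx_\sigma g'$ with $\sigma\in\Sigma_Q$. The $W$-orbit of $\sigma$, which we call the \emph{type} of $x$, is determined by the set of $(V,n)$ with $\rho_V(x)\neq0$. The points whose type is represented by a face of a given cone $\sigma$ form an open subscheme $X_{Q,\sigma}$.
\end{lemma}
\begin{proof}
Let $k$ be the algebraically closed field over which $x$ is given. As $G_k$ is dense in $X_Q\otimes k$, the point $x$ is the limit of a point of $G(k((t)))$. The first assertion now follows from (R3).

Given $\sigma$, choose $n$ and a lattice point $\mu$ in the relative interior of $nQ^\sigma$. By \eqref{rho}, $\rho_{V(\mu)}$ is nonzero at $gx_\tau g'$ if and only if $W\mu$ meets $nQ^\tau$. This holds if and only if $wQ^\sigma\subset Q^\tau$ for some $w$, that is, if and only if $\tau$ is conjugate to a face of $\sigma$. This proves the other two assertions.
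\end{proof}

By \ref{types} and \eqref{rho}, the elements of degree one of $\Gamma_Q$ have no common zero. So $\Oo(1)$ is an ample line bundle.

\begin{lemma}
\label{tensoring}
Let $\sigma\in\Sigma_Q$ and let $V$ be $\sigma$-adapted. There are a $\sigma$-adapted representation $V'$ and an integer $n$ such that the weights of $V\otimes V'$ lie in $nQ$ and $\rho_{V\otimes V'}$ vanishes nowhere on $X_{Q,\sigma}$.
\end{lemma}
\begin{proof}
Let $\chi$ be a $\sigma$-least weight of $V$, and $q$ a rational point in the relative interior of $Q^\sigma$. The tangent cone of $Q$ at $q$ is $\sigma^\vee$. So we can choose $n$ with $nq\in\Lambda$ and $nq+\mu-\chi\in nQ$ for all weights $\mu$ of $V$. Put $\chi'=nq-\chi$ and $V'=V(\chi')$. Then $\mu+w\chi'=w(w^{-1}\mu+\chi')$ lies in $nQ$ for all $\mu$ and $w$. By convexity all weights of $V\otimes V'$ lie in $nQ$. For each weight $\mu'$ of $V'$ we get $\chi+\mu'\in nQ\subset nq+\sigma^\vee$, so $\chi'$ is $\sigma$-least. Finally, the weight $nq$ of $V\otimes V'$ lies in $nQ^\tau$ for every face $\tau$ of $\sigma$, so $\rho_{V\otimes V'}(x_\tau)\neq0$.
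\end{proof}

\begin{proposition}
\label{extension}
Let $\sigma\in\Sigma_Q$ and let $V$ be $\sigma$-adapted. The natural morphism $G\to\PP(\End V)$ extends uniquely to $X_{Q,\sigma}$. For a face $\tau$ of $\sigma$, the extension maps $gx_\tau g'$ to the line spanned by $g\,e_\tau(V)\,g'$.
\end{proposition}
\begin{proof}
With $V'$ as in \ref{tensoring}, $\rho_{V\otimes V'}$ defines a morphism from $X_{Q,\sigma}$ to $\PP(\End(V\otimes V'))$. On $G$, and hence everywhere, it factors through the Segre embedding of $\PP(\End V)\times\PP(\End V')$. Its first component is the extension. Uniqueness and equivariance follow from the density of $G$. The value at $x_\tau$ is the limit of the values at $\lambda(t)$, for $\lambda\in\tau^\circ$.
\end{proof}

Suppose that $\sigma$ belongs to the normal fans of two polytopes $Q$ and $Q'$. Apply \ref{extension} to $V=C_{nQ'}$. It shows that the identity of $G$ extends to a morphism $X_{Q,\sigma}\to X_{Q',\sigma}$, and by symmetry this is an isomorphism. So we may write $X_\sigma$ for $X_{Q,\sigma}$. We have $X_{w\sigma}=X_\sigma$, and $X_\tau$ is open in $X_\sigma$ if $\tau$ is a face of $\sigma$.

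Now let $\Sigma$ be a $W$-fan. By \ref{polytope}, $X_\sigma$ is defined for each $\sigma\in\Sigma$. We define $X_\Sigma$ by gluing $X_\sigma$ and $X_{\sigma'}$ along the union of the $X_\tau$, where $\tau$ runs through the common faces of $\sigma$ and of the conjugates of $\sigma'$.

\begin{proposition}
\label{classification}
The scheme $X_\Sigma$ is separated, flat and of finite type over $\Z$. It is proper if and only if $\Sigma$ is complete. For an algebraically closed field $k$, the assignment $\Sigma\mapsto X_\Sigma\otimes k$ is a bijection from the $W$-fans to the isomorphism classes of normal embeddings of $G_k$.
\end{proposition}
\begin{proof}
Flatness, finite type and normality of the geometric fibres follow from \ref{ring}. Since $G$ is dense, the valuative criteria need only be checked for complete discrete valuation rings whose generic point maps to $G$. By (R3) this point has the form $g\lambda(\pi)g'$. It extends to $X_\sigma$ if and only if $\lambda\in W\sigma$. In that case the extension lies in $X_\tau$, where $\tau\in\Sigma$ is the cone with $\lambda\in\tau^\circ$. So there is at most one extension to $X_\Sigma$, and there is one if and only if $\lambda$ lies in the support of $\Sigma$.

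Next let $X$ be a normal projective embedding with a linearized very ample line bundle. After twisting the linearization by a character, the bundle is equivariantly trivial on $G_k$. Its sections then form a $G\times G$-submodule $V\subset k[G]$. Let $Q$ be the convex hull of the weights of $V$. It has full dimension, because $T_k\to\PP(V^\vee)$ is an immersion. The linear system $V\subset C_Q(k)$ has no base point on $X_Q\otimes k$. Indeed, take a nonzero $f\in V$ whose weight lies in $Q^\sigma$. Some left translate of $f$ is nonzero at $1$, and hence at $x_\sigma$. We obtain a finite birational morphism $X_Q\otimes k\to X$, and this is an isomorphism because $X$ is normal.

Now let $X$ be any normal embedding. By (R4) and normalization, it is covered by stable open subsets of varieties $X_Q\otimes k$. If $\tau$ is a face of $\sigma$, then $x_\sigma$ lies in the closure of $Tx_\tau$. So these subsets are unions of sets $X_\sigma\otimes k$. Thus $X$ is covered by the $X_\sigma\otimes k$ for $\sigma$ in a finite set of cones, which is closed under $W$ and under passing to faces. For each of these cones, $\sigma^\circ\cap N$ is the set of all $\lambda$ such that $\lambda(t)$ tends to $x_\sigma$ in $X$. As $X$ is separated, distinct cones have disjoint relative interiors. Hence they form a $W$-fan $\Sigma$, which is determined by $X$, and $X=X_\Sigma\otimes k$.
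\end{proof}

\section{Generalized isomorphisms}
\label{gi}

\begin{definition}
\label{def gi}
Let $\Sigma$ be a $W$-fan, $S$ a scheme, and $E$, $F$ two $G$-torsors on $S$. A \emph{generalized isomorphism of type $\Sigma$ from $E$ to $F$} is a family
$$
\Phi=(S_V,\ \Ll_V)_V ,
$$
indexed by the representations $V$, of open subsets $S_V\subset S$ and line subbundles $\Ll_V\subset\Hom(E_V,F_V)|_{S_V}$, with the following properties.
\begin{enumerate}
\item
For each $s\in S$ there is a cone $\sigma\in\Sigma$ such that, for all $V$, we have $s\in S_V$ if and only if $V$ is $\sigma$-adapted, and in this case a generator of $\Ll_V[s]$ has the same rank as $e_\sigma(V)$. We call such a $\sigma$ \emph{a cone of $\Phi$ at $s$}.
\item
The local sections of $\Ll_V$ commute with every $G$-endomorphism of $V$.
\item
$\Ll_{V\otimes V'}=\Ll_V\otimes\Ll_{V'}$ on $S_V\cap S_{V'}$.
\end{enumerate}
\end{definition}

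Note that $S_V\cap S_{V'}\subset S_{V\otimes V'}$ by the first condition. Generalized isomorphisms can be pulled back along arbitrary morphisms of schemes. An isomorphism $E\to F$ gives a generalized isomorphism whose cone is $\{0\}$ at every point.

On $S=X_\Sigma$ let $S_V$ be the union of the $X_\sigma$ for which $V$ is $\sigma$-adapted. Let $\Ll_V$ be the line subbundle given by \ref{extension}.

\begin{proposition}
\label{universal}
This family $\Phi_\univ$ is a generalized isomorphism of type $\Sigma$ from the trivial torsor on $X_\Sigma$ to itself. The type of a point is a cone of $\Phi_\univ$ at that point.
\end{proposition}
\begin{proof}
A point of type $\tau$ lies in $S_V$ if and only if $V$ is $\tau$-adapted, and the rank is given by \ref{extension}. Conditions 2 and 3 are closed conditions which hold on $G$.
\end{proof}

\begin{theorem}
\label{main}
Let $\Sigma$ be a $W$-fan. For every scheme $S$, the map $f\mapsto f^*\Phi_\univ$ is a bijection from the set of morphisms $S\to X_\Sigma$ to the set of generalized isomorphisms of type $\Sigma$ from the trivial $G$-torsor on $S$ to itself.
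\end{theorem}

The proof occupies the next section. Under this bijection, the action of $G\times G$ on $X_\Sigma$ is composition with automorphisms of the two torsors. By \ref{classification}, the theorem applies to every normal embedding.

\section{Proof of theorem \ref{main}}
\label{proof}

Let $\Phi=(S_V,\Ll_V)$ be a generalized isomorphism of type $\Sigma$ from the trivial torsor on $S$ to itself. Suppose that $V'$ is a direct summand of $V$, with $G$-maps $i:V'\to V$ and $p:V\to V'$ such that $pi=1$. For a local section $A$ of $\Ll_V$ we put $A|V'=pAi$.

\begin{lemma}
\label{summands}
Let $A$ be a local generator of $\Ll_V$.
\begin{enumerate}
\item
If $u:V'\to V''$ is a $G$-map between direct summands of $V$, then $u\,(A|V')=(A|V'')\,u$. In particular $A|V'$ does not depend on $i$ and $p$.
\item
On $S_V\cap S_{V'}$, the endomorphism $A|V'$ is a section of $\Ll_{V'}$.
\item
Let $\sigma$ be a cone of $\Phi$ at $s\in S_V$. Then $(A|V')[s]\neq0$ if and only if some $\sigma$-least weight of $V$ is a weight of $V'$.
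\end{enumerate}
\end{lemma}
\begin{proof}
1. Apply \ref{def gi}.2 to the composite $V\to V'\to V''\to V$.

2. Let $A'$ be a local generator of $\Ll_{V'}$. Then $A\otimes A'$ generates $\Ll_{V\otimes V'}$. By 1, its restriction to the summand $V'\otimes V'$ commutes with the exchange of the two factors. This means that $(A|V')\otimes A'=A'\otimes(A|V')$. Now contract one factor with a linear form which takes the value $1$ on $A'$.

3. The representation $V\oplus V'$ is $\sigma$-adapted. By 1 and 2, a generator of $\Ll_{V\oplus V'}$ near $s$ has the form $c\,(A\oplus A|V')$, and $c$ must be a unit. So \ref{def gi}.1 gives
$$
\rk(A|V')[s]=\rk e_\sigma(V\oplus V')-\rk e_\sigma(V).
$$
The right hand side counts the weights of $V'$ which are $\sigma$-least in $V$.
\end{proof}

Let $Q$ be a polytope, and put $C=C_Q$ and $S_Q=S_C$. By \ref{def gi}.1, we have $S_V=S_Q$ whenever the convex hull of the weights of $V$ is a positive multiple of $Q$. If $\sigma$ is a cone of $\Phi$ at a point of $S_Q$, then $C$ is $\sigma$-adapted. So all elements of $\sigma^\circ$ are minimal on the same face of $Q$. In other words, there is a cone $\tilde\sigma\in\Sigma_Q$ with $\sigma^\circ\subset\tilde\sigma^\circ$.

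\begin{proposition}
\label{fQ}
There is a morphism $f_Q:S_Q\to X_Q$ with the following properties.
\begin{enumerate}
\item
If the weights of $V$ lie in $nQ$, then $f_Q^*\rho_V$ takes its values in $\Ll_V$ on $S_Q\cap S_V$.
\item
If $\sigma$ is a cone of $\Phi$ at $s\in S_Q$, then $f_Q(s)$ has type $\tilde\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work on an open set $\Spec R\subset S_Q$ on which $\Ll_C$ has a generator $A$. Let $n\geq1$ and let $V$ have weights in $nQ$. Then $\Ll_{C^{\otimes n}\oplus V}$ is defined on $S_Q$. By \ref{summands}, a local generator of it restricts on $C^{\otimes n}$ to a unit multiple of $A^{\otimes n}$. So there is a unique $A_V^{(n)}\in\End V\otimes R$ such that
$$
A^{\otimes n}\oplus A_V^{(n)}\quad\text{generates}\quad\Ll_{C^{\otimes n}\oplus V}.
$$
Applying \ref{summands} to $C^{\otimes n}\oplus V\oplus V'$, we see that the $A_V^{(n)}$ commute with all $G$-maps $V\to V'$. We also have $A_C^{(1)}=A$, and
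$$
A^{(n+m)}_{V\otimes V'}=A_V^{(n)}\otimes A_{V'}^{(m)},
$$
because $C^{\otimes(n+m)}\oplus(V\otimes V')$ is a summand of $(C^{\otimes n}\oplus V)\otimes(C^{\otimes m}\oplus V')$.

Define $\varphi_n:C_{nQ}\to R$ by $\varphi_n(f)=(A^{(n)}_{C_{nQ}}f)(1)$. The multiplication $C_{nQ}\otimes C_{mQ}\to C_{(n+m)Q}$ is a $G$-map. Hence the $\varphi_n$ define a graded ring homomorphism $\Gamma_Q\to R[z]$. For $\xi\in V^\vee$, the map $v\mapsto c_{\xi,v}$ from $V$ to $C_{nQ}$ is also a $G$-map. Therefore
\begin{equation}
\label{tannaka}
\varphi_n(c_{\xi,v})=\xi(A_V^{(n)}v).
\end{equation}
For $V=C$ this shows that the image of $\varphi_1$ generates the unit ideal. So we obtain a morphism $\Spec R\to X_Q$ under which $\rho_V$ pulls back to $A_V^{(n)}$. Multiplying $A$ by a unit $c$ multiplies $\varphi_n$ by $c^n$. Hence these morphisms glue to a morphism $f_Q$.

Property 1 follows from \ref{summands}.2. By \ref{summands}.3, $A_V^{(n)}[s]$ is nonzero if and only if $V$ has a weight in $nQ^{\tilde\sigma}$. By \eqref{rho} this is also the condition for $\rho_V(x_{\tilde\sigma})\neq0$. Property 2 now follows from \ref{types}.
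\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $\sigma$ be a cone of $\Phi$ at $s\in S$. By \ref{polytope} we can choose $Q$ with $\sigma\in\Sigma_Q$. By \ref{fQ}.2, the set $S'=f_Q^{-1}(X_\sigma)$ is an open neighbourhood of $s$. Let $f:S'\to X_\sigma\subset X_\Sigma$ be the restriction of $f_Q$. We claim that $f^*\Phi_\univ=\Phi|_{S'}$.

Let $\tau$ be any cone of $\Phi$ at a point $s'\in S'$. The type $\tilde\tau$ of $f(s')$ is conjugate to a face of $\sigma$, so $\tilde\tau\in\Sigma$. Since $\tau^\circ\subset\tilde\tau^\circ$ and $\Sigma$ is a fan, we get $\tilde\tau=\tau$. Thus $f(s')$ has type $\tau$. This shows that the cone of $\Phi$ at a point is unique up to $W$, and that the open sets $S_V$ of the two families agree.

Now let $V$ be $\tau$-adapted, and choose $V'$ and $n$ as in \ref{tensoring} for the cone $\tau$. Near $s'$ the section $f^*\rho_{V\otimes V'}$ vanishes nowhere. By \ref{fQ}.1 it generates $\Ll_V\otimes\Ll_{V'}$. By the proof of \ref{extension} it also generates the corresponding line for $f^*\Phi_\univ$. As the Segre map is a monomorphism, the two families have the same $\Ll_V$ near $s'$. This proves the claim.

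Suppose that $f$ is any morphism from an open neighbourhood of $s$ to $X_\Sigma$ with $f^*\Phi_\univ=\Phi$. The type of $f(s)$ is a cone of $\Phi$ at $s$, and hence conjugate to $\sigma$. So $f$ maps a neighbourhood of $s$ into $X_\sigma$. Since $X_\sigma$ embeds into $\PP(\End C_{nQ})$ for suitable $n$, the morphism $f$ is determined there by $\Ll_{C_{nQ}}$. This proves uniqueness, and it shows that the local morphisms glue.
\end{proof}

\section{Non-split groups and projective embeddings}
\label{variants}

Let $\Gc$ be a reductive group scheme over an arbitrary scheme $S_0$. \'Etale locally it is isomorphic to a split group. Two such isomorphisms differ locally by an inner automorphism and an automorphism of the based root datum. A \emph{fan for $\Gc$} is a choice of a $W$-fan for each local splitting, compatible with these changes.

Let $\Sigma$ be a fan for $\Gc$, and let $E$ and $F$ be $\Gc$-torsors on $S_0$. We define a generalized isomorphism over an $S_0$-scheme $S$ as in \ref{def gi}, but with a larger index set. The index now runs through all representations of $\Gc_{S'}$ on vector bundles, for all $S$-schemes $S'$. The data are required to be compatible with base change, and condition 1 is imposed at the geometric points of $S$.

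\begin{theorem}
\label{nonsplit}
The functor of generalized isomorphisms of type $\Sigma$ from $E$ to $F$ is represented by a separated, flat, finitely presented algebraic space over $S_0$, which is \'etale locally isomorphic to $X_\Sigma\times S_0$.
\end{theorem}
\begin{proof}
The functor is a sheaf for the \'etale topology. So we may assume that $\Gc=G\times S_0$ and that $E$ and $F$ are trivial. By \ref{main} it suffices to show that a family indexed by the representations over $\Z$ extends uniquely to the larger index set.

Let $V$ be a representation of $G_R$. After localizing, we may assume that its weight spaces are free. If its weights lie in $nQ$, then its coefficients lie in $C_{nQ}\otimes R$ by \ref{ring}.1, so $\rho_V$ is defined on $X_Q\otimes R$. Since $G_R$ is schematically dense there, the proofs of \ref{tensoring}, \ref{extension} and \ref{universal} apply to $V$ without change. This gives existence. Likewise \ref{summands}, the construction of $A_V^{(n)}$ and formula \eqref{tannaka} apply to $V$. So the proof of \ref{main} shows that in any extension $\Ll_V$ is the pull-back of the universal line.
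\end{proof}

Over a field this accounts for all geometrically normal embeddings of $\Gc$. Indeed, the fan of such an embedding is Galois stable by the uniqueness in \ref{classification}. The isomorphism with the space of \ref{nonsplit} over the algebraic closure is the identity on $\Gc$, and so it descends.

We return to the split group $G$. The proof of \ref{classification} shows that the projective normal embeddings are those whose fan is the normal fan of a polytope. For these the description becomes finite, and the pointwise condition disappears.

\begin{corollary}
\label{finite}
Let $\Sigma=\Sigma_Q$. There are a representation $V$ and a subrepresentation $K\subset V\otimes V$ with the following property. The map $\Phi\mapsto\Ll_V$ is a bijection from the generalized isomorphisms of type $\Sigma$ from $E$ to $F$ to the line subbundles of $\Hom(E_V,F_V)$ whose local sections $A$ commute with $\End_G(V)$ and satisfy $(A\otimes A)(E_K)\subset F_K$.
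\end{corollary}
\begin{proof}
After replacing $Q$ by a multiple, $\Gamma_Q$ is generated in degree one with quadratic relations. Let $V=C_Q$ and let $K$ be the kernel of $V\otimes V\to C_{2Q}$. We may assume that the torsors are trivial. The scheme $X_\Sigma=X_Q$ is closed in $\PP(\End V)$, and it satisfies the stated conditions because $G$ does.

Conversely, let $A$ generate a line which satisfies them, and put $\varphi(f)=(Af)(1)$ for $f\in V$. Since $A$ commutes with the maps $v\mapsto c_{\xi,v}$, we have $\varphi(c_{\xi,v})=\xi(Av)$. In particular $\varphi$ vanishes nowhere. Since $A\otimes A$ preserves $K$, the form $\varphi\otimes\varphi$ vanishes on $K$. So $\varphi$ extends to $\Gamma_Q$, and it defines a point of $X_Q$ at which $\rho_V=A$.
\end{proof}

\section{Torsors on intervals}
\label{intervals}

Until the end of lemma \ref{local triviality}, $T$ may be any split torus. Let $Y=\bigcup Y_\sigma$ be a toric scheme for $T$ and put $\Ac=[Y/T]$. If $Y$ is smooth, a point of $\Ac$ is a family of line bundles with sections, one for each ray, such that the sections vanishing at any given point belong to the rays of a cone. The multiplications of the monoids $Y_\sigma$ glue to a morphism
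$$
\Big[\,\bigcup_\sigma Y_\sigma\times Y_\sigma\,\Big/\,T\times T\Big]\longrightarrow\Ac .
$$

\begin{definition}
The \emph{interval} $I_a$ of a morphism $a:S\to\Ac$ is the base change of this morphism along $a$.
\end{definition}

Locally $S=\Spec R$ and $a$ lifts to a point $y\in Y_\sigma(R)$. Then $I_a=[J_y/T]$, where
$$
J_y=\{(y_1,y_0)\in Y_\sigma\times Y_\sigma\mid y_1y_0=y\},\qquad t(y_1,y_0)=(t^{-1}y_1,ty_0).
$$
The points $(y,1)$ and $(1,y)$ define two sections of $I_a\to S$, which we call the \emph{ends} $0$ and $1$. If $y\in T(R)$, then $I_a=S$ and the two ends coincide.

Write $J_y=\Spec D$. The ring
$$
D=R\otimes_{\Z[\Lambda_\sigma]}\Z[\Lambda_\sigma\oplus\Lambda_\sigma]
$$
is graded by $\Lambda$, the monomial $y_1^py_0^q$ having degree $q-p$. Each $D_\mu$ is a finite $R$-module, because ideals of $\Lambda_\sigma$ are finitely generated. Moreover
\begin{equation}
\label{pieces}
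D_0=R,\qquad D_\mu=R\,y_0^\mu,\qquad D_{-\mu}=R\,y_1^\mu\qquad(\mu\in\Lambda_\sigma),
\end{equation}
and these modules are free of rank one.

Near a given point $s\in S$ we can choose $\sigma$ and $y$ such that $y(s)=x_\sigma$. We call $(x_\sigma,x_\sigma)$ the \emph{midpoint} over $s$. Its stabilizer is $T_\sigma$. So at each geometric point of $S$, a $G$-torsor on $I_a$ defines a conjugacy class of homomorphisms $T_\sigma\to G$, which we call its \emph{weight}.

Suppose that $R$ is local with closed point $s$, and let $\n\subset D$ be the ideal of the orbit of the midpoint. It contains $D_\mu$ for $\mu\notin\sigma^\perp$, while $y_0^\mu$ is a unit for $\mu\in\sigma^\perp$. So every homogeneous element outside $\n$ is a unit. In particular, the only $T$-stable open neighbourhood of the midpoint is $J_y$.

\begin{lemma}
\label{local triviality}
Two $G$-torsors on $I_a$ which have the same weight at a geometric point $s$ become isomorphic over an \'etale neighbourhood of $s$.
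\end{lemma}
\begin{proof}
This is the usual argument for linearly reductive stabilizers (cf.\ \cite{AHR}). By a limit argument we may assume that $R$ is of finite type over $\Z$, and that $y(s)=x_\sigma$. The scheme of isomorphisms between the pull-backs of the two torsors to $J_y$ is the spectrum of a smooth graded $D$-algebra $D'$. We need a graded $D$-algebra homomorphism $D'\to D$.

The $T_\sigma$-fixed locus in the fibre of $\Spec D'$ over the midpoint is smooth, and it is nonempty by assumption. After passing to an \'etale neighbourhood, it has a rational point. By Artin approximation \cite{Artin} we may now replace $R$ by its complete local ring at $s$. The rational point is a graded homomorphism $D'\to D/\n$.

A graded homomorphism from a smooth graded algebra lifts along any graded square-zero extension: take an arbitrary lift and keep its degree-preserving part. So we obtain compatible graded homomorphisms $D'\to D/\n^j$ for all $j$. We have $\bigcap_j\n^j=0$ by Krull's theorem, since the homogeneous elements outside $\n$ are units. As $D_\mu$ is finite over the complete ring $R$, Chevalley's lemma shows that the submodules $(\n^j)_\mu$ define its usual adic topology. We can therefore pass to the limit in each degree.
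\end{proof}

Now $T$ is again the maximal torus of $G$. A $W$-fan $\Sigma$ is \emph{toroidal} if no root takes both signs on one of its cones. These are the fans of the toroidal embeddings of \cite[\S6.2]{BK}. Each $W$-orbit of cones then has exactly one member in the dominant chamber, and these members form a fan $\Sigma^+$. Let $Y$ and $\Ac$ be its toric scheme and toric stack.

\begin{definition}
\label{bridge}
Let $\Sigma$ be toroidal, and let $E$ and $F$ be $G$-torsors on $S$. A \emph{bridge of type $\Sigma$ from $E$ to $F$} consists of
\begin{enumerate}
\item
a morphism $a:S\to\Ac$;
\item
a $G$-torsor $\Pc$ on $I_a$ whose weight at every geometric point is the class of the inclusion $T_\sigma\subset G$;
\item
isomorphisms $E\to\Pc|_0$ and $\Pc|_1\to F$ at the two ends.
\end{enumerate}
An isomorphism of bridges is an isomorphism $a\cong a'$, together with an isomorphism of torsors over the induced identification $I_a\cong I_{a'}$ which respects 3.
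\end{definition}

\begin{theorem}
\label{bridge theorem}
Let $\Sigma$ be toroidal. Bridges of type $\Sigma$ have no nontrivial automorphisms. Their isomorphism classes correspond bijectively, and compatibly with base change, to generalized isomorphisms of type $\Sigma$. In particular $X_\Sigma$ represents the functor of bridges from the trivial torsor to itself.
\end{theorem}

For the proof we need the usual local structure of toroidal embeddings (cf.\ \cite[\S6.2]{BK} over fields and \cite{Li} over $\Z$) for our model $X_\Sigma$.

\begin{lemma}
\label{chart}
For $\sigma\in\Sigma^+$ the morphism
$$
U^+\times Y_\sigma\times U^-\to X_\sigma,\qquad(u,y,u')\mapsto uyu',
$$
is an open immersion. Its image meets every orbit in every geometric fibre.
\end{lemma}
\begin{proof}
Let $P$ be a finite set of generators of $\Lambda_\sigma$ containing $0$. Let $\psi$ be a strictly antidominant weight such that $\psi+P$ consists of antidominant weights, and let $Q$ be the convex hull of $W(\psi+P)$. Each $w(\psi+p)-(\psi+p)$ is a sum of positive roots, and these lie in $\sigma^\vee$. So the tangent cone of $Q$ at $\psi$ is $\sigma^\vee$, and $\sigma\in\Sigma_Q$.

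For antidominant $\mu$ let $\Delta_\mu$ be the coefficient of $V(\mu)$ with $\Delta_\mu(utu')=t^\mu$ on the big cell $U^+TU^-$. The open subset of $X_Q$ on which $\Delta_\psi z\neq0$ has coordinate ring $O=\bigcup_n\Delta_\psi^{-n}C_{nQ}$. By the definition of $C_{nQ}$,
$$
O\subset\Z[U^+]\otimes\Z[\Lambda_\sigma]\otimes\Z[U^-].
$$
Conversely $t^p=\Delta_{\psi+p}/\Delta_\psi$ lies in $O$ for $p\in P$. The function $\Delta_\psi$ is a section of a line bundle on $G/B^-$, and its nonvanishing locus is $U^+$. So for $f\in\Z[U^+]$ and large $n$, the product $f\Delta_\psi^n$ extends to a global section of the $n$-th power of this bundle. Over $\Q$ such a section is a coefficient of $V(n\psi)$, so it lies in $C_{nQ}$. The same argument applies to $\Z[U^-]$. Hence the inclusion is an equality. The types occurring in the image are exactly the faces of $\sigma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{bridge theorem}]
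Both kinds of objects satisfy \'etale descent, so we may assume that $E$ and $F$ are trivial. For $y\in Y_\sigma(R)$ let $\Pc_y$ be the $G$-torsor induced from the $T$-torsor $J_y\to I_a$. It has the weight required in \ref{bridge}, and it is trivialized at both ends. Together with $g_0,g_1\in G(R)$ it therefore defines a bridge, which we denote by $(y;g_1,g_0)$. By \ref{local triviality}, every bridge is \'etale locally of this form.

An automorphism of $\Pc_y$ is a morphism $h:J_y\to G$ with $h(tj)=t\,h(j)\,t^{-1}$. Put $h_0=h(y,1)$ and $h_1=h(1,y)$. An element $t\in T(R)$ induces the isomorphism $(y_1,y_0)\mapsto(ty_1,y_0)$ from $J_y$ to $J_{ty}$, and hence an isomorphism $\Pc_y\to\Pc_{ty}$. The latter is the identity at the end $0$ and multiplication by $t$ at the end $1$. So an isomorphism from $(y;g_1,g_0)$ to $(y';g_1',g_0')$ is a pair $(t,h)$ with
\begin{equation}
\label{iso}
y'=ty,\qquad g_0'=h_0g_0,\qquad g_1'\,t\,h_1=g_1 .
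\end{equation}
We shall use the constant automorphisms $h\in T(R)$ and, for a positive root $\alpha$ and $c\in R$, the two automorphisms
\begin{equation}
\label{root}
\begin{aligned}
h&=u_\alpha(c\,y_0^\alpha),&(h_1,h_0)&=(u_\alpha(cy^\alpha),\,u_\alpha(c)),\\
h&=u_{-\alpha}(c\,y_1^\alpha),&(h_1,h_0)&=(u_{-\alpha}(c),\,u_{-\alpha}(cy^\alpha)).
\end{aligned}
\end{equation}

\emph{Step 1: there are no automorphisms.} Let $(t,h)$ be an automorphism, so that $h_0=1$ and $h_1=t^{-1}$. With $\psi$ as in \ref{chart}, the function $\Delta_\psi\circ h$ is $T$-invariant. So it lies in $D_0=R$ and equals $\Delta_\psi(h_0)=1$. Thus $h$ takes its values in the big cell. By \eqref{pieces},
$$
h=\prod_{\alpha>0}u_\alpha(c_\alpha y_0^\alpha)\cdot t'\cdot\prod_{\alpha>0}u_{-\alpha}(c_{-\alpha}y_1^\alpha)
$$
with $c_{\pm\alpha}\in R$ and $t'\in T(R)$. The equation $h_0=1$ gives $c_\alpha=0$ and $t'=1$. Then $h_1\in T(R)$ gives $c_{-\alpha}=0$. So $h=1$ and $t=1$.

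\emph{Step 2: the map to $X_\Sigma$.} We send $(y;g_1,g_0)$ to $g_1yg_0\in X_\sigma(R)$. By \eqref{iso}, this is invariant under isomorphisms provided that $h_1y=yh_0$ in $X_\sigma(R)$. We check this in $\PP(\End V)$ for $V=C_{nQ}$, using \eqref{rho}. The block $p_\mu hp_\nu$ has entries in $D_{\mu-\nu}$. This module is spanned by the monomials $y_1^py_0^q$ with $q-p=\mu-\nu$. Such a monomial takes the values $y^q$ at the end $1$ and $y^p$ at the end $0$, and
$$
y^q\,y^{\nu-n\chi}=y^{\mu-n\chi}\,y^p .
$$
Hence $h_1\rho_V(y)=\rho_V(y)h_0$. By descent we obtain a $G\times G$-equivariant map from bridges to points of $X_\Sigma$. It is \'etale locally surjective, because $G\times Y_\sigma\times G\to X_\sigma$ is smooth and surjective by \ref{chart}.

\emph{Step 3: two bridges with the same image are isomorphic.} By step 1 an isomorphism is unique if it exists. By fpqc descent and a limit argument we may therefore assume that $R$ is henselian local with algebraically closed residue field $k$. Let $\sigma\in\Sigma^+$ be the type of the image of the closed point. After acting by $T(R)$, and then by $G(R)\times G(R)$, the two bridges are $(y;g_1,g_0)$ and $(y';1,1)$. Here $y$ and $y'$ both reduce to $x_\sigma$, and $g_1yg_0=y'$. A bar will denote reduction to $k$.

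Let $\lambda\in\sigma^\circ$. Let $P^\pm\supset B^\pm$ be the opposite parabolic subgroups defined by $\pm\lambda$, and $L$ their common Levi subgroup. Put $e=e_\sigma(C_Q)$. Since $\bar g_1x_\sigma\bar g_0=x_\sigma$, the element $\bar g_1$ preserves the image of $e$, and $\bar g_0$ preserves its kernel. These subspaces are stable under $P^-$ and $P^+$ respectively. An element $w\in W$ which preserves one of them preserves $Q^\sigma$ and hence $\sigma$. It then fixes $\lambda$, because $\lambda$ and $w\lambda$ are both dominant. So the Bruhat decomposition gives $\bar g_1\in P^-(k)$ and $\bar g_0\in P^+(k)$.

The reductions of the pairs $(h_1,h_0)$ in \eqref{root}, together with those of the constant automorphisms, generate $P^-(k)\times_{L(k)}P^+(k)$. So after an isomorphism we may assume that $\bar g_0=1$ and $\bar g_1=l\in L(k)$. Then $l$ acts by a scalar on the image of $e_\sigma(V(\psi))$. This image contains the lines of weight $w\psi$ for all $w$ in the Weyl group of $L$. The stabilizers of these lines are the groups $wB^-w^{-1}$, so $l\in T(k)$. Lift $l$ to $t\in T(R)$ and pass to the isomorphic bridge $(ty;g_1t^{-1},g_0)$. We have now achieved $\bar g_1=\bar g_0=1$.

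Let $H$ be the $R$-scheme which parametrizes the products $h$, in a fixed order, of a constant automorphism and of one automorphism \eqref{root} for each root. It has relative dimension $\dim G$. Consider the morphism
$$
U^+\times T\times U^-\times H\to G\times G,\qquad(u,t,u',h)\mapsto(u\,t\,h_1,\ h_0^{-1}u').
$$
Let $X_\alpha$ be the root vectors. At the origin of the closed fibre, the image of the differential contains $(\operatorname{Lie}B^+)\oplus0$ and $0\oplus\operatorname{Lie}U^-$. It also contains the vectors
$$
(\xi,-\xi)\quad(\xi\in\operatorname{Lie}T),\qquad
(\bar y^\alpha X_\alpha,-X_\alpha),\quad(X_{-\alpha},-\bar y^\alpha X_{-\alpha})\quad(\alpha>0).
$$
These span $\operatorname{Lie}(G\times G)$, so the morphism is \'etale at the origin. By Hensel's lemma $(g_1,g_0)=(uth_1,h_0^{-1}u')$ for suitable $R$-points. By \eqref{iso}, our first bridge is then isomorphic to $(ty;u,u')$. Its image is $u(ty)u'=y'$. So \ref{chart} gives $u=u'=1$ and $ty=y'$, which completes the proof.
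\end{proof}

The hypothesis that $\Sigma$ be toroidal cannot be removed, even if one allows other tori, other fans and other weights.

\begin{proposition}
\label{sharp}
Let $k$ be algebraically closed, let $\Sigma$ be a $W$-fan which is not toroidal, and put $X=X_\Sigma\otimes k$. Let $\Ac'$ be the toric stack of any fan for any split torus $T'$, and let $a:X\to\Ac'$ map $G_k$ to the open point. Then there is no $G$-torsor on $I_a$, trivialized at both ends, which induces the tautological isomorphism over $G_k$.
\end{proposition}
\begin{proof}
Suppose that there is one. Let $\alpha$ be a root which takes both signs on $\sigma\in\Sigma$. The weight of the torsor at $x_\sigma$ can be conjugated into $T$ and extended to a homomorphism $T'\to T$. By \ref{local triviality}, the torsor is induced by this homomorphism over an \'etale neighbourhood $\iota:(S,s)\to(X,x_\sigma)$. So $\iota=g_1jg_0$, where $g_0,g_1\in G(S)$ and $j:S\to X$ maps a dense open set into $T$.

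The point $j(s)$ lies in the closure of $T$ and has type $\sigma$. So it has the form $tx_{w\sigma}$. After changing the $g_i$ by constants in the normalizer of $T$, we have $j(s)=x_\sigma$. After translating $\iota$, we also have $g_1(s)=g_0(s)=1$.

Choose $Q$ with $\sigma\in\Sigma_Q$, let $V=C_{nQ}$ with $n$ large and divisible, and put $e=e_\sigma(V)$. Then $j^*\Ll_V$ is generated by an endomorphism which preserves the weight spaces. Since $\iota$ is \'etale, every tangent vector to $X$ at $x_\sigma$ is represented in $\End V$ by an element $\xi_1e+d+e\xi_0$, where $\xi_0,\xi_1\in\operatorname{Lie}G$ and $d$ preserves the weight spaces. Hence, for every tangent vector $e+\epsilon A$,
\begin{equation}
\label{block}
(1-e)A(1-e)\quad\text{preserves the weight spaces.}
\end{equation}

The hyperplane $\alpha=0$ meets $\sigma^\circ$. So $s_\alpha\sigma=\sigma$, and $\alpha^\vee$ lies in the span of $\sigma$. If $\chi$ is a $\sigma$-least weight, then $\chi+m\alpha$ is not a weight for $m\neq0$. So the root subgroups for $\pm\alpha$ act trivially on the image of $e$. It follows that $\langle\chi,\alpha^\vee\rangle=0$, and that the standard representative $n_\alpha$ of $s_\alpha$ satisfies $n_\alpha e=e$.

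Choose $p\in\Lambda_\sigma$ with $\langle p,\alpha^\vee\rangle\neq0$ whose class modulo $\sigma^\perp$ is indecomposable. Define $y\in Y_\sigma(k[\epsilon])$ by $y^q=1$ for $q\in\sigma^\perp$, by $y^q=\epsilon$ for $q\in p+\sigma^\perp$, and by $y^q=0$ otherwise. Its image is $e+\epsilon e'$, where $e'$ is the projector onto the weights in $\chi+p+\sigma^\perp$. For large $n$ we have $e'\neq0$. Then $n_\alpha y=e+\epsilon\,n_\alpha e'$ is a tangent vector at $x_\sigma$. The operator $n_\alpha e'$ maps each of these weights $\mu$ to $s_\alpha\mu\neq\mu$, and neither $\mu$ nor $s_\alpha\mu$ is $\sigma$-least. This contradicts \eqref{block}.
\end{proof}

\section{The general linear group}
\label{gln}

Let $G=\Gl_n$ and let $B^+$ consist of the lower triangular matrices. Let $\Sigma$ be the fan cut out by the hyperplanes $m_i=m_j$ and $m_i=0$. Then $Y$ is the smooth toric scheme $\widetilde T$ of \cite[\S4]{Kausz}. Its rays are spanned by $(-1^{n-i},0^i)$ and $(0^i,1^{n-i})$ for $0\leq i\leq n-1$, where exponents denote repetition. A morphism $a:S\to\Ac$ consists of corresponding line bundles with sections $(\M_i,\mu_i)$ and $(\Ll_i,\lambda_i)$, such that $\mu_i$ and $\lambda_j$ have no common zero for $i+j<n$. The interval $I_a$ is a cube: it is the product over $S$ of the $2n$ intervals of these pairs.

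Consider the interval $\pi:I\to S$ of a single pair $(\Ll,\lambda)$. Let $\Nn$ be the tautological line bundle on $I$, whose restrictions to the ends are $\Oo$ and $\Ll$. Suppose that a vector bundle $\Vc$ on $I$ is \'etale locally on $S$ isomorphic to $\Oo^r\oplus\Nn^{\oplus(n-r)}$. By \eqref{pieces}, the restriction maps
$$
\pi_*\Vc\to\Vc|_0\qquad\text{and}\qquad\pi_*(\Vc\otimes\Nn^{-1})\to\Ll^{-1}\otimes\Vc|_1
$$
are isomorphisms. Composing their inverses with restriction to the opposite end, we obtain morphisms
$$
\Vc|_0\to\Vc|_1\qquad\text{and}\qquad\Vc|_1\to\Ll\otimes\Vc|_0 .
$$
Their local matrices are $\diag(1^r,\lambda^{n-r})$ and $\diag(\lambda^r,1^{n-r})$. So they form a bf-morphism of rank $r$ in the sense of \cite[Definition 5.1]{Kausz}. If $\Nn$ is replaced by $\Nn^{-1}$, the same construction with the ends exchanged gives a bf-morphism from $\Vc|_1$ to $\Vc|_0$.

Now regard a bridge as a vector bundle on the cube. Go from the end $0$ to the end $1$ along the edges in the directions
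$$
\mu_0,\ \mu_1,\ \dots,\ \mu_{n-1},\ \lambda_{n-1},\ \dots,\ \lambda_1,\ \lambda_0 .
$$
Call the bundles at the vertices of this path $\mathcal E_0,\dots,\mathcal E_n=\mathcal F_n,\dots,\mathcal F_0$. By \ref{local triviality}, the construction above applies to each edge. It gives bf-morphisms of rank $i$ from $\mathcal E_{i+1}$ to $\mathcal E_i$ and from $\mathcal F_{i+1}$ to $\mathcal F_i$.

\begin{proposition}
\label{kausz}
This construction is a bijection from the isomorphism classes of bridges of type $\Sigma$ to the equivalence classes of generalized isomorphisms in the sense of \cite[Definition 5.2]{Kausz}. It identifies $X_\Sigma$ with $\KGl_n$.
\end{proposition}
\begin{proof}
For the bridge $(y;1,1)$ the matrices above give the diagonal tuple $\Phi(\varphi_1,\dots,\varphi_n)$ of \cite[\S7]{Kausz} attached to $y\in\widetilde T$. Kausz's conditions are \'etale local, so every bridge gives a generalized isomorphism in his sense. By \ref{bridge theorem} and \cite[Theorem 5.5]{Kausz} we get an equivariant morphism $X_\Sigma\to\KGl_n$ which is the identity on $\Gl_n$. By density it agrees on the charts of \ref{chart} with the open immersion of \cite[Lemma 4.4]{Kausz}. So it is \'etale. It is also proper and birational, and hence an isomorphism.
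\end{proof}

\section{A compactification of the diagonal of a quotient stack}
\label{stacks}

Theorem \ref{bridge theorem} says that maps from intervals compactify the isomorphisms between objects of $BG$. We now extend this to the stacks of geometric invariant theory.

Let $k$ be a noetherian ring and $Z$ a $k$-scheme of finite type with an action of $G_k$. We assume that there is an invariant affine morphism $q:Z\to M$ to a separated $k$-scheme of finite type, and we put $\X=[Z/G_k]$. Examples are the stacks of semistable sheaves with fixed Hilbert polynomial on a projective variety, and of semistable quiver representations with fixed dimension vector.

For a toroidal fan $\Sigma$ let $K_\Sigma\X$ be the following stack over $k$. Its objects are the pairs of a morphism $a:S\to\Ac$ and a $k$-morphism $I_a\to\X$ whose underlying $G$-torsor satisfies \ref{bridge}.2. Restriction to the two ends gives a morphism $K_\Sigma\X\to\X\times_k\X$.

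\begin{theorem}
\label{diagonal}
There is a finite set $\Pi\subset\Lambda$, containing the roots, such that the following holds whenever no element of $\Pi$ takes both signs on a cone of $\Sigma$.
\begin{enumerate}
\item
We have $K_\Sigma\X=[K/(G\times G)]$ for a closed subscheme
$$
K\subset Z\times_kZ\times X_\Sigma
$$
whose part over $G$ is the graph of the action. So the diagonal of $\X$ is the composite of an open immersion $\X\to K_\Sigma\X$ and of the representable separated morphism $K_\Sigma\X\to\X\times_k\X$. The latter is proper if $\Sigma$ is complete.
\item
If $Z$ is smooth over $k$, then $K_\Sigma\X$ is smooth over $\Ac\otimes k$. If $\Sigma$ is smooth as well, then $K_\Sigma\X$ is smooth over $k$, and the complement of $\X$ is a relative divisor with normal crossings.
\end{enumerate}
\end{theorem}

Complete smooth fans as in the theorem exist. One cuts the dominant chamber by the hyperplanes of $W\Pi$, passes to a smooth subdivision, and translates by $W$.

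\begin{proof}
Cover $M$ by finitely many affine open sets $M_i$, and put $Z_i=q^{-1}(M_i)$. Every $G$-module which is finitely generated over $\Z$ is a quotient of a representation \cite{Serre}. Applying this to generators and relations of the coordinate ring, we write $Z_i$ as the zero scheme of an equivariant polynomial map $f_i:V_i\otimes k\to V_i'\otimes k$. Let $\Pi$ consist of the roots and of the weights of all $V_i$ and $V_i'$.

Let $V$ be one of these representations, and let $\Pc$ be a bridge from $E$ to $F$ on $\pi:I_a\to S$. We claim that restriction to the ends,
\begin{equation}
\label{graph}
\pi_*\Pc_V\to E_V\oplus F_V ,
\end{equation}
is the inclusion of a subbundle, compatibly with base change. Locally $\Pc=\Pc_y$, and then $\pi_*\Pc_V=\bigoplus_\mu V_\mu\otimes D_\mu$. Each weight $\mu$ lies in $\Lambda_\sigma$ or in $-\Lambda_\sigma$. So by \eqref{pieces}, $D_\mu$ is free on a generator which takes the value $1$ at one of the two ends. This proves the claim.

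1. By \ref{bridge theorem}, an $S$-point of $Z\times_kZ\times X_\Sigma$ is a triple $(z_0,z_1,\Pc)$, where $\Pc$ is a bridge between trivial torsors. We must show that the sections $\zeta$ of $\Pc\times^GZ\to I_a$ with ends $z_0$ and $z_1$ are parametrized by a closed subscheme of $S$. The question is \'etale local, so we may take $\Pc=\Pc_y$. Then $\zeta$ is a $T$-equivariant map $J_y\to Z$.

Over a local ring, the preimage under $q\zeta$ of some $M_i$ is a stable neighbourhood of the midpoint, and hence all of $J_y$. Since $D_0=R$, it follows that $q\zeta$ factors through $S$. Thus a section can exist only over the closed subscheme on which $q(z_0)=q(z_1)$. We restrict to this subscheme, and further to the open set which maps to $M_i$. There $\zeta$ must take its values in $Z_i$.

By \eqref{graph}, a section of $\Pc_{V_i}$ with ends $z_0$ and $z_1$ is unique, and its existence is a closed condition. Such a section automatically lies in $Z_i$. Indeed, its image under $f_i$ is a section of $\Pc_{V_i'}$ which vanishes at both ends, and so it is zero by \eqref{graph}. This gives the closed subscheme $K$. Over $G\subset X_\Sigma$ we have $I_a=S$, and $K$ is the graph of the action. The remaining assertions follow from \ref{classification}.

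2. By 1 the morphism $K_\Sigma\X\to\Ac\otimes k$ is of finite type. We check the lifting criterion for a square-zero extension $R\to R_0$ of artinian local rings with separably closed residue field. An $R$-point of $\Ac$ lifts to some $y\in Y_\sigma(R)$. By \ref{local triviality} and the argument above, a point of $K_\Sigma\X$ over $R_0$ is then an equivariant map $J_y\otimes_RR_0\to Z_i$. Since $Z_i$ is smooth and affine, this map lifts equivariantly to $J_y$, as in the proof of \ref{local triviality}. Finally, $\X$ is the preimage of the open point of $\Ac$. For smooth $\Sigma$, the complement of that point is a divisor with normal crossings in the smooth stack $\Ac$.
\end{proof}

\end{document}
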